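# A three-dimensional proof of the Kirby–Fenn–Rourke–Roberts theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kirby calculus in an arbitrary compact connected 3-manifold, with or without boundary, orientable or not. It uses no Cerf theory, no bordism groups and no presentation of the mapping class group, and it does not assume Kirby's theorem for $S^3$. The main step is that two handlebodies with the same boundary are related by a canonical surgery. This is proved by induction on the genus.

## 1. Introduction

All links are framed and lie in the interior of the ambient manifold. We write $M_L$ for the result of surgery on $L\subset M$. We work in the PL or smooth category as convenient. Consider the following moves and their inverses.

* $\mathcal O_1$: add a $\pm1$-framed unknot in a ball missing the link.
* $\mathcal O_2$: slide one component over another.
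* $\mathcal O_3$: add a framed knot together with a small $0$-framed meridian of it.
* $\mathcal O_4$: in a solid Klein bottle missing the link, add a push-in of the simple closed curve on its boundary that runs twice around, with framing $+1$ relative to that boundary.

Each move is supported in a handlebody, and preserves $M_L$ up to homeomorphism rel boundary. Write $\sim$ for the equivalence relation generated by isotopy and these moves. The move $\mathcal O_4$ cannot occur in an orientable manifold.

**Theorem** (Roberts [Ro]). *Let $L_0,L_1$ be links in a compact connected 3-manifold $M$. Suppose there is a homeomorphism $M_{L_0}\to M_{L_1}$ that is the identity on the boundary, and preserves orientation if $M$ is oriented.*

1. *If $M$ is oriented, then $L_0$ and $L_1$ are related by isotopy and $\mathcal O_1,\mathcal O_2,\mathcal O_3$.*
2. *If $M$ is non-orientable, they are related by isotopy and $\mathcal O_1,\mathcal O_2,\mathcal O_3,\mathcal O_4$.*

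### Previous proofs

Kirby [Ki] proved the theorem for $S^3$, where $\mathcal O_3$ is redundant. Fenn and Rourke [FR] extended it to closed orientable manifolds and to $S^1\tilde\times S^2$. Roberts [Ro] proved the general case by adapting Kirby's argument, and Kerler [Ke1, Ke2] obtained part 1 from his bridged link calculus. These proofs use a 4-dimensional bordism group to make the traces of the two surgeries diffeomorphic. They then use Cerf theory to compare the two handle decompositions.

For $S^3$, Lu [Lu] and Matveev and Polyak [MP] gave proofs using Heegaard splittings. They realise the relations in Wajnryb's presentation of the mapping class group by Kirby moves. That presentation is itself a substantial theorem (see [HT, Wa]). Recently Kegel, Stenhede and Vértesi [KSV] sketched another proof for $S^3$, based on the Giroux correspondence and Gervais's presentation.

### What is new

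The theorem is known, and the contribution is the proof. Its centre is Proposition 3, the canonical surgery between two handlebodies, which takes the place of Cerf theory or of a group presentation. In its proof, the only loops that have to be checked by hand are a backtrack and a triangle in the Farey graph. The simple connectivity of the curve complex reduces everything else to these, and we prove that too, by a short counting argument (Lemma 2).

Part 1 is complete at the end of §5. In §6 we deduce part 2 from part 1 by cutting along a surface dual to $w_1$. There $\mathcal O_4$ appears as the square of a Dehn twist.

The use of Heegaard splittings and Dehn twist surgeries follows [Li, Lu, MP]. The induction on genus is modelled on Rourke's proof that $\Omega_3=0$ [Rk].

### Quoted results

We use basic facts about general position, regular neighbourhoods, discs in handlebodies and curves on surfaces. Beyond these we quote three classical results. Here $\operatorname{Mod}(F)$ is the mapping class group, rel boundary, of a compact connected oriented surface $F$, and $T_c$ is the Dehn twist about $c$.

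**(A)** (Alexander; relative form in [TV, Theorem 3.2.B].) Two triangulations of a compact PL 3-manifold that agree on the boundary are related by stellar subdivisions at interior points and their inverses.

**(B)** (Dehn, Lickorish; [FM, Chapter 4].) $\operatorname{Mod}(F)$ is generated by Dehn twists.

**(C)** (Birman; [FM, §3.6 and §4.2].) Let $F$ have genus at least 2, and let $\hat F$ be obtained by capping a boundary circle $p$ with a disc centred at $*$. The kernel of $\operatorname{Mod}(F)\to\operatorname{Mod}(\hat F)$, modulo the central subgroup $\langle T_p\rangle$, is isomorphic to $\pi_1(\hat F,*)$. A simple loop corresponds to $T_aT_b^{-1}$, where $a$ and $b$ bound an annular neighbourhood of the loop that contains the disc.

Result (C) is needed only for part 2.

## 2. Composing surgeries

Let $L\subset M$ and $J\subset M_L$ be links. Isotope $J$ off the new solid tori, and let $L*J$ be the link $L\cup J$ in $M$. Then $M_{L*J}=(M_L)_J$. The *dual link* $L^\vee\subset M_L$ consists of the cores of the new solid tori, framed so that $(M_L)_{L^\vee}=M$.

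**Lemma 1.** (a) *If $J\sim J'$ in $M_L$, then $L*J\sim L*J'$ in $M$.*

(b) *For every link $K\subset M$ we have $L*L^\vee*K\sim K$.*

*Proof.* (a) A generic isotopy of $J$ crosses $L^\vee$ finitely many times. Seen in $M$, each crossing is a slide over a component of $L$. The handlebody supporting a move on $J$ is a neighbourhood of a graph, so it can be isotoped off the new solid tori. The move then takes place in $M$.

(b) Pushed off the new solid tori, $L^\vee$ consists of $0$-framed meridians of $L$. Apply $\mathcal O_3$. ∎

A *self-surgery* of $M$ is a pair $(L,h)$, where $h\colon M_L\to M$ is a homeomorphism rel boundary, orientation-preserving if $M$ is oriented. It suffices to prove, for all compact connected $M$:

$$\text{if }(L,h)\text{ is a self-surgery of }M,\text{ then }L\sim\emptyset. \tag{$\star$}$$

Indeed, in the situation of the theorem, $L_0^\vee*L_1$ is the link of a self-surgery of $M_{L_0}$. So $(\star)$ and Lemma 1 give $L_1\sim L_0*L_0^\vee*L_1\sim L_0$.

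## 3. The curve complex

Let $\Sigma$ be a closed connected orientable surface of genus $g\ge2$. The vertices of the curve complex $\mathcal C$ are the isotopy classes of essential simple closed curves. Its simplices are the sets of classes having disjoint representatives. We represent classes by geodesics of a hyperbolic metric, so the curves of a simplex are actually disjoint.

**Lemma 2** (Harer [Ha]). *$\mathcal C$ is connected and simply connected.*

*Proof.* Let $\mathcal K\subset\mathcal C$ be a finite subcomplex. We show that its inclusion factors, up to homotopy, through a 1-connected complex. Triangulate $\Sigma$ so that the curves of $\mathcal K$ lie in the 1-skeleton. For each set $Z$ of edges choose a regular neighbourhood $N(Z)$ of their union, with $N(Z)\subset\operatorname{int}N(Z')$ whenever $Z\subsetneq Z'$.

Call $Z$ *small* if every loop in $N(Z)$ is null-homotopic in $\Sigma$, *large* if every loop in $\Sigma\setminus N(Z)$ is, and *medium* otherwise. Subsets of small sets are small, and supersets of large sets are large.

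If $\partial N(Z)$ has an essential component, then $Z$ is medium. If it has none, remove from $\Sigma$ the maximal discs bounded by components of $\partial N(Z)$. What remains is connected and carries $H_1(\Sigma)$. Either it lies outside $N(Z)$ and $Z$ is small, or it lies inside $N(Z)$ and $Z$ is large. So the image of $H_1(N(Z))$ in $H_1(\Sigma)$ has rank $0$ for small $Z$ and rank $2g$ for large $Z$. Adding an edge raises this rank by at most one. Hence

$$|W\setminus Z|\ge 2g\ge4\qquad\text{if }Z\subset W,\ Z\text{ is small and }W\text{ is large}.$$

Regard a family of sets as a simplicial complex whose simplices are the chains under inclusion. For $Z,W$ as above, the sets strictly between $Z$ and $W$ form a sphere of dimension $|W\setminus Z|-2\ge2$. By van Kampen's theorem, deleting a vertex with 1-connected link from a 1-connected complex leaves a 1-connected complex. We apply this twice.

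First fix a large $W$. Start with the sphere of sets strictly between $\emptyset$ and $W$, and delete the small sets in order of increasing size. When $Z$ is deleted, its link is the sphere of sets strictly between $Z$ and $W$. So the family $\mathcal P_W$ of non-small proper subsets of $W$ is 1-connected.

Next start with $\mathcal P_{W_0}$, where $W_0$ is the set of all edges, and delete the large sets in order of decreasing size. When $W$ is deleted, its link is $\mathcal P_W$. So the family $\mathcal P$ of medium sets is 1-connected.

Choosing an essential component of $\partial N(Z)$ for each medium $Z$ defines a simplicial map $\mathcal P\to\mathcal C$. Sending a simplex of $\mathcal K$ to the set of edges of its curves maps the barycentric subdivision of $\mathcal K$ to $\mathcal P$. The composite sends the barycentre of each simplex to a vertex of that simplex, so it is homotopic to the inclusion. ∎

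## 4. The canonical surgery between two handlebodies

Let $\Sigma$ be a closed orientable surface, possibly disconnected. A *filling* of $\Sigma$ is a disjoint union of handlebodies with boundary $\Sigma$, up to homeomorphism rel $\Sigma$. Any link in a filling can be pushed off a spine and into a collar of $\Sigma$. So the identification of isotopy classes of links in two homeomorphic fillings does not depend on the homeomorphism.

A *morphism* $H\to H'$ of fillings is a $\sim$-class of links $L\subset H$ with $H_L=H'$. We compose morphisms from left to right by $*$. The class of $L*J$ does not depend on the representative $J$, by Lemma 1(a). It does not depend on the representative $L$, because we can put $J$ in a collar and perform the moves on $L$ outside that collar. By Lemma 1(b), every morphism is invertible.

A knot $K\subset H$ is a *core* if the component of $H$ containing it is obtained from a tubular neighbourhood of $K$ by attaching 1-handles. Surgery on a core, with any framing, gives another filling. We call such a morphism a *core surgery*.

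**Proposition 3.** *Any two fillings $H,H'$ of $\Sigma$ are joined by a sequence of core surgeries, and all such sequences have the same composite $\lambda(H,H')$.*

In particular, $\lambda(H,H)=\emptyset$ and $\lambda(H,H')*\lambda(H',H'')=\lambda(H,H'')$.

*Proof.* The components of $\Sigma$ can be treated separately. So let $\Sigma$ be connected, and induct on its genus $g$.

**Genus 0.** There is one filling, and it has no cores.

**Genus 1.** A filling is determined by the slope of its meridian. The core surgeries correspond exactly to the ordered pairs of slopes that meet once, that is, to the oriented edges of the Farey graph. The Farey triangles tile the hyperbolic plane. So the graph is connected, and we need only check backtracks and triangles.

A backtrack is $K*K^\vee\sim\emptyset$. Two sides $a\to b\to a\pm b$ of a triangle are represented by the core $K$ with framing curve $b$, together with a meridian of $K$ framed by $+1$ or $-1$. Slide $K$ over the meridian to unlink them, and delete the meridian by $\mathcal O_1$. What remains is a framed core, which must be the third side $a\to a\pm b$.

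**Genus $g\ge2$.** For a simplex $\sigma$ of $\mathcal C$, let $X_\sigma$ be the set of fillings in which every curve of $\sigma$ bounds a disc. These discs can be chosen disjoint, and are then unique up to isotopy. Cutting along them identifies $X_\sigma$ with the non-empty set of fillings of $\Sigma_\sigma$, the surface obtained by compressing $\Sigma$ along $\sigma$. The inverse operation attaches 1-handles, which takes cores to cores and moves to moves.

Every component of $\Sigma_\sigma$ has genus less than $g$. So induction gives morphisms $\lambda_\sigma(H,H')$ for $H,H'\in X_\sigma$. They are composites of core surgeries, and they satisfy $\lambda_\sigma(H,H')*\lambda_\sigma(H',H'')=\lambda_\sigma(H,H'')$. If $c\in\sigma$, then $\lambda_\sigma=\lambda_c$ on $X_\sigma$, by the uniqueness statement for $\Sigma_c$. Thus

$$\lambda_c=\lambda_d\ \text{ on }X_c\cap X_d\quad\text{whenever $c$ and $d$ are adjacent in }\mathcal C. \tag{1}$$

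Now let $H,H'$ be arbitrary fillings. Choose an edge path $c_0,\dots,c_n$ in $\mathcal C$ with $H\in X_{c_0}$ and $H'\in X_{c_n}$. Choose fillings $H_i\in X_{c_{i-1}}\cap X_{c_i}$, and put

$$\lambda(H,H')=\lambda_{c_0}(H,H_1)*\lambda_{c_1}(H_1,H_2)*\cdots*\lambda_{c_n}(H_n,H').$$

We check that this does not depend on the choices.

*The fillings $H_i$.* This follows from (1).

*The path from $c_0$ to $c_n$.* If $c_{i-1},c_i,c_{i+1}$ lie in a common simplex, we may take $H_i=H_{i+1}$. So omitting $c_i$ does not change the composite. Nor does omitting a repeated vertex. By Lemma 2, any two paths from $c_0$ to $c_n$ are related by these operations and their inverses.

*The endpoints.* If $c$ is adjacent to $c_0$ and also bounds a disc in $H$, we may put $c$ at the start of the path and take $H$ as the first intermediate filling. This does not change the composite. So it suffices to know that the curves bounding discs in $H$ span a connected subcomplex of $\mathcal C$, which is standard. Given essential discs $D,D'$ meeting in arcs, surger $D$ along an outermost half-disc of $D'$. One of the two resulting discs is essential, and it is disjoint from $D$ and meets $D'$ in fewer arcs. Repeating this joins $\partial D$ to $\partial D'$. The same argument applies to $c_n$.

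So $\lambda$ is well defined. It is a composite of core surgeries, it agrees with $\lambda_c$ on $X_c$, and concatenating paths gives $\lambda(H,H')*\lambda(H',H'')=\lambda(H,H'')$.

Finally, let $K\colon H\to H'$ be a core surgery. Since $g\ge2$, at least one 1-handle is attached to the neighbourhood of $K$. Let $c$ be the boundary of its co-core disc. Then $K$ is still a core after cutting along this disc, so $K=\lambda_c(H,H')=\lambda(H,H')$. Hence every sequence of core surgeries has composite $\lambda$. ∎

For an oriented surface $F$, a *twist link* in $F\times I$ is a link whose components are simple closed curves on distinct levels, each framed by $\pm1$ relative to its level. Surgery on such a curve $c$ amounts to cutting along its level and regluing by $T_c^{\pm1}$ [Li]. In particular, the surgered manifold is again a product.

**Lemma 4.** *A twist link $J$ in a boundary collar of an orientable handlebody $H$ represents $\lambda(H,H_J)$.*

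*Proof.* Performing the surgeries from the innermost outwards, we may assume that $J$ is a single curve, parallel to $c\subset\partial H$. Choose a filling $H'$ in which $c$ bounds a disc. In $H'$ the knot $J$ is a $\pm1$-framed unknot, so it represents the identity morphism.

Let $P\subset H$ represent a sequence of core surgeries from $H$ to $H'$, placed outside the collar. The collar is still a product after surgery on $J$. So $P$ is also a sequence of core surgeries from $H_J$ to $H'_J=H'$. Reading the link $J\cup P$ in the two possible orders gives

$$J*\lambda(H_J,H')=\lambda(H,H')*\emptyset .$$

Hence $J=\lambda(H,H_J)$. ∎

## 5. The orientable case

Let $M$ be oriented. A *splitting* is a decomposition $M=A\cup B$ into two handlebodies that meet in a connected, properly embedded surface $F$. A *stabilisation* transfers from $B$ to $A$ a neighbourhood of an arc parallel into $F$. This adds a 1-handle to both $A$ and $B$. Since $F$ is connected, the result is unique up to isotopy rel $\partial M$.

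The next lemma is the Reidemeister–Singer argument in the form we need.

**Lemma 5.** *Let $(L,h)$ be a self-surgery of $M$. After an isotopy of $h$ rel boundary, there is a splitting $M=A\cup B$ such that $L$ is a sequence of core surgeries in $B$ and $h(A)=A$.*

*Proof.* The 1-skeleton $\Gamma$ of a regular cell decomposition of $M$ gives a splitting. Here $A$ is a regular neighbourhood of $\Gamma$, and $B$ is a regular neighbourhood of the dual graph. The surface $F$ is $\partial B$ minus one disc in each 2-cell of $\partial M$.

Suppose we subdivide by coning from an interior point $v$ to a triangulated circle or 2-sphere in the complex. Add the new edges at $v$ to $\Gamma$ one at a time. If $v\notin\Gamma$, the first one changes $A$ only by an isotopy. Each further edge can be chosen to complete a triangle of the cone whose other two sides are already present, so adding it is a stabilisation. In particular, interior stellar subdivisions stabilise the splitting. By (A), two triangulations that agree on $\partial M$ give splittings with a common stabilisation.

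Triangulate the exterior of $L$ so that, on each torus around $L$, two parallel meridians and two parallel framing curves are subcomplexes. Adding two discs and two balls for each component of $L$ gives cell decompositions of both $M$ and $M_L$. They have the same 1-skeleton, with regular neighbourhood $A_0$. The components of $L$ are disjoint cycles in the dual graph of $M$. So they form a sequence of core surgeries in the complement of $A_0$, and this remains true after stabilising away from $L$.

Coning the added discs and then the added balls gives triangulations $\mathcal T$ of $M$ and $\mathcal T'$ of $M_L$. Their splittings are stabilisations of those given by $A_0$. Since $\mathcal T$ and $h(\mathcal T')$ agree on $\partial M$, the splittings of $M$ given by $A_0$ and $h(A_0)$ have a common stabilisation. They have equal genus, so they need the same number of stabilisations. Let $A$ be $A_0$ stabilised that many times. Then $h(A)$ is isotopic to $A$ rel $\partial M$. ∎

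**Proof of $(\star)$ for oriented $M$.** Take $A,B,F$ as in Lemma 5, and put $f=h|_F\in\operatorname{Mod}(F)$. By (B) there is a twist link $J\subset F\times[0,1]$ with a homeomorphism

$$\Phi\colon (F\times[0,1])_J\to F\times[0,1]$$

that is $f^{-1}$ on $F\times1$ and the identity on the rest of the boundary. Place $J$ in a product neighbourhood of $F$, with $F\times 0$ on the side of $A$. We can push $J$ into either handlebody.

Push it into $A$, so that $F=F\times1$. Then $\Phi$ extends by the identity to a homeomorphism $A_J\to A$. Following this by $h|_A$ gives a homeomorphism that is the identity on $\partial A$. So $A_J=A$ as fillings. By Lemma 4, $J$ represents $\lambda(A,A)=\emptyset$.

Push it into $B$, so that $F=F\times0$. Then $(f\times\mathrm{id})\circ\Phi$ extends by the identity to a homeomorphism $B_J\to B$. This has the same boundary values as $h\colon B_L\to B$. So $B_J=B_L$ as fillings. By Lemma 4, $J$ represents $\lambda(B,B_L)$, and by Proposition 3 so does $L$.

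Therefore $L\sim J\sim\emptyset$ in $M$. This proves part 1 of the theorem. ∎

## 6. The non-orientable case

Call a self-surgery $(J,k)$ *null* if $J\sim\emptyset$. To *modify* a self-surgery $(L,h)$ is to replace it by $(L*h^{-1}(J),\,k\circ h)$ for some null $(J,k)$. By Lemma 1(a), this does not change the class of $L$. Isotopies of $h$ are a special case. If $L$ misses a compact set $Z$ and $J$ misses $h(Z)$, then the new link can be taken to miss $Z$.

We shall modify $(L,h)$ until it is supported in an orientable submanifold. This takes three lemmas.

### Three lemmas

The first uses a sliding trick that also appears in [Ke2].

**Lemma 6.** *Let $e_0,e_1\colon D^2\times I\to Y$ be embeddings into a 3-manifold that meet $\partial Y$ exactly in $D^2\times\partial I$ and agree there. Then $Y$ has a null self-surgery $(J,k)$ such that $J$ misses the image of $e_0$ and $k\circ e_0=e_1$.*

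*Proof.* Regard $e_0,e_1$ as framed arcs $\alpha_0,\alpha_1$. Isotope them to coincide near their ends and to be disjoint elsewhere. The parts where they differ form a circle. It is orientation-preserving, because the framings agree at both ends. Push this circle slightly off $\alpha_1$ to get a knot $K$, and frame it.

Let $J$ be $K$ together with a $0$-framed meridian. Then $J\sim\emptyset$, and there is a homeomorphism $k\colon Y_J\to Y$ that is the identity outside a neighbourhood of $K$, in particular on $\alpha_1$.

Slide $\alpha_1$ over $K$, across the thin strip along which they run parallel. The resulting framed arc $\alpha$ is isotopic to $\alpha_1$ in $Y_J$. In $Y$ it is isotopic to $\alpha_0$, up to framing. Changing the framing of $K$ by one changes that of $\alpha$ by one, so we can match the framings too. Now move $J\cup\alpha$ by an ambient isotopy taking $\alpha$ to $\alpha_0$, and adjust $k$ by an isotopy. ∎

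A *wall* in $M$ is a compact, properly embedded surface $S$, together with an orientation of $M\setminus S$ that reverses across $S$. Equivalently, it is the zero set of a transverse section of the orientation line bundle. Its normal bundle is the restriction of that line bundle, so $S$ is orientable. *Tubing* a wall along an interior arc that meets it only at its ends gives another wall.

The second lemma is the analogue of the tube equivalence of Seifert surfaces.

**Lemma 7.** *Two walls with non-empty boundary that agree near $\partial M$ become isotopic rel boundary after finitely many tubings.*

*Proof.* Join the two sections by a generic path, constant near $\partial M$. The zero set changes by isotopies and finitely many Morse modifications. A modification of index 1 or 2 is a tubing or its inverse. So is the birth or death of a small sphere, since deleting the sphere has the same effect as tubing it to the rest of the wall. The two walls are therefore joined by a sequence of tubings and inverse tubings.

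Two tubings of one wall can be done along disjoint arcs, and then they commute. So we can reorder the sequence to put all tubings before all inverse tubings. ∎

For a result on closed surfaces related to the third lemma, see [SS, Theorem 4.2].

**Lemma 8.** *Let $S$ be a compact connected oriented surface of genus at least 2. Let $w\in H^1(S;\mathbb Z/2)$ satisfy $w(p)=1$ for some boundary circle $p$. Suppose $f\in\operatorname{Mod}(S)$ satisfies*

$$w\big(f(x)+x\big)=0\quad\text{for every closed curve or properly embedded arc }x. \tag{2}$$

*Then $f$ lies in the group $G$ generated by the twists $T_c$ with $w(c)=0$ and the squares $T_c^2$ with $w(c)=1$.*

*Proof.* Homology is taken mod 2. Condition (2) defines a subgroup. It contains $G$, because $T_c(x)+x=(c\cdot x)\,c$. Since $w(\partial S)=0$, there is a boundary circle other than $p$. Let $\hat S$ be $S$ with $p$ capped by a disc.

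Pushing a curve across this disc changes its value under $w$. So every simple closed curve in $\hat S$ is isotopic to a curve $c\subset S$ with $w(c)=0$. By (B), $G$ maps onto $\operatorname{Mod}(\hat S)$. We may therefore assume that $f$ is trivial in $\operatorname{Mod}(\hat S)$. Let $\gamma\in\pi_1(\hat S,*)$ correspond to $f$ under (C).

Write $\gamma$ as a product of simple loops. For each factor $T_aT_b^{-1}$ we have $a+b=p$ in homology. Hence $f(x)+x=(\gamma\cdot x)\,p$ whenever $x$ misses $p$. By (2) and Lefschetz duality, $\gamma$ is zero in $H_1(\hat S;\mathbb Z/2)$.

It follows that $\gamma$ is a product of squares of simple loops. To see this, note that these squares generate a normal subgroup. Take a free basis of simple loops that meet only at $*$. For any two basis loops $y,z$, one of $yz$ and $yz^{-1}$ is represented by a simple loop. So the basis loops become commuting involutions in the quotient, which is therefore $H_1(\hat S;\mathbb Z/2)$.

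The square of a simple loop corresponds to $T_a^2T_b^{-2}\in G$. So we may assume that $f=T_p^m$. Applying (2) to an arc from $p$ to another boundary circle shows that $m$ is even. ∎

### Proof of $(\star)$ for non-orientable $M$

**Step 1. We may assume that $\partial M$ has a Klein bottle component.**

Take a ball $D$ in the interior of $M\setminus L$. Since $M$ is connected and non-orientable, we can isotope $h$ to be the identity on $D$. Attach to $D$ a 1-handle $e$ in $M\setminus L$ so that the union $V$ is a solid Klein bottle. Apply Lemma 6 to $h\circ e$ and $e$ in $M\setminus\operatorname{int}D$. This modifies $(L,h)$ so that $L$ misses $V$ and $h$ is the identity on $V$. Replace $M$ by $M\setminus\operatorname{int}V$.

**Step 2. We may assume that $h$ preserves a wall missing $L$.**

The Klein bottle is a union of two Möbius bands. Choose a transverse section of the orientation bundle of $M$ whose zero set on the Klein bottle consists of their two cores. The components of $L$ preserve orientation, so we can take the section to be nowhere zero near $L$. Tube its zero set, away from $L$, to get a connected wall $S_0$ of genus at least 2. It has an orientation-reversing boundary circle $p$, so it is one-sided.

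The surface $S_0$ is also a wall in $M_L$. So $S_0'=h(S_0)$ is a wall in $M$, and we may assume that it agrees with $S_0$ near $\partial M$. Lemma 7 gives sequences of tubings $S_0,\dots,S_n$ and $S'_0,\dots,S'_n$ with $S_n$ isotopic to $S'_n$. The two sequences have the same length, by Euler characteristic.

Suppose inductively that $L$ misses $S_i$ and $h(S_i)=S'_i$. Isotope $L$ in the complement of $S_i$ so that it misses the 1-handle $e$ defining $S_{i+1}$. Let $e'$ be the 1-handle defining $S'_{i+1}$. Both $h\circ e$ and $e'$ lie in the oriented manifold obtained by cutting $M$ along $S'_i$, and we parametrise them compatibly with its orientation. Since $S'_i$ is connected and one-sided, an isotopy preserving $S'_i$ makes their ends agree. Lemma 6, applied in the cut manifold, now modifies $(L,h)$ so that $L$ misses $S_{i+1}$ and $h(S_{i+1})=S'_{i+1}$.

After $n$ steps and an isotopy, $L$ misses $S=S_n$ and $h(S)=S$.

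**Step 3. We may assume that $h$ is the identity near $S$.**

Let $E$ be a normal $I$-bundle neighbourhood of $S$ missing $L$. Isotope $h$ to restrict to a bundle automorphism of $E$, isometric on fibres. Put $f=h|_S$ and $w=w_1(E)$, so that $w(p)=1$. Since $f$ lifts to an automorphism of $E$ that is the identity over $\partial S$, it satisfies (2). So $f\in G$, by Lemma 8. We now realise each generator of $G$ by a null self-surgery whose link misses $E$ and whose homeomorphism restricts to a bundle automorphism of $E$.

Let $c\times[0,1]$ be an annulus in the interior of $S$. In a slightly larger $I$-bundle, the part over this annulus is $Q\times[0,1]$. Here $Q$ is an annulus if $w(c)=0$, and a Möbius band if $w(c)=1$. Let $\rho_t$, for $0\le t\le1$, be the rotation of $Q$ that turns each boundary circle once around itself. Put

$$\tau(q,t)=(\rho_t(q),t).$$

This bundle map covers $T_c^{\pm1}$ in the annulus case, and $T_c^{\pm2}$ in the Möbius case.

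Extended by the identity, $\tau$ is a homeomorphism of the complement of a thin neighbourhood of $\partial Q\times[0,1]$. On each boundary torus of that neighbourhood it is a single Dehn twist along a curve parallel to $\partial Q$. So it extends to a homeomorphism $k\colon M_J\to M$, where $J=\partial Q\times\{\frac12\}$ has framings $\pm1$ relative to $\partial Q\times[0,1]$. This self-surgery is null:

* If $Q$ is an annulus, $(J,k)$ is a self-surgery of a solid torus, so $J\sim\emptyset$ by part 1.
* If $Q$ is a Möbius band, $Q\times[0,1]$ is a solid Klein bottle and $J$ is the knot of the move $\mathcal O_4$. The sign of the framing does not matter, since the reflection $t\mapsto1-t$ exchanges the two signs.

Using $\rho_t^{-1}$ instead of $\rho_t$ realises the inverse generators. Modify $(L,h)$ by these self-surgeries, and then by an isotopy, so that $f$ is the identity. Now $h|_E$ covers the identity of the connected surface $S$ and is the identity over $\partial S$. So $h|_E$ is the identity.

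**Step 4. Conclusion.**

Let $Y$ be the closure of $M\setminus E$. It is orientable because $S$ is a wall, and connected because $S$ is connected and one-sided. By Step 3, $(L,h)$ restricts to a self-surgery of $Y$. Part 1 gives $L\sim\emptyset$ in $Y$, and hence in $M$. This proves part 2 of the theorem. ∎
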